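# The AMS sketch on product domains, by resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Chung, Liu, Mitzenmacher and Ostrovsky proved that the AMS estimator $Y$ built from a product of $k$ independent 4-wise independent sign functions satisfies $\mathbb E Y^2\le 3^k(\mathbb E Y)^2$. We give a proof that never decomposes the sketched vector. In $\mathbb E[Y\cdot Y]$, resample the sign functions of the second factor one at a time. Each step costs at most a factor of 3, and after $k$ steps the two factors are independent.

## 1. The theorem and its known proofs

A *hash function* here is a random $h:[n]\to\{-1,1\}$ whose values at any four or fewer distinct points are independent uniform signs. We regard $h$ as a vector in $\mathbb R^n$. All vector norms are Euclidean.

Fix $v\in\mathbb R^{[n]^k}$, let $h_1,\dots,h_k$ be independent hash functions, and put

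$$
F(x_1,\dots,x_k)=\sum_{p\in[n]^k}v_p\,x_1(p_1)\cdots x_k(p_k),
\qquad Y=F(h_1,\dots,h_k)^2 .
$$

**Theorem** (Braverman, Chung, Liu, Mitzenmacher and Ostrovsky [1, Lemma 4.1 and Theorem 4.2]).

**(a)** $\mathbb E Y=\|v\|^2$ and $\operatorname{Var}Y\le(3^k-1)\|v\|^4$.

**(b)** Suppose that $v$ is determined by a data stream and that one instance of $Y$ can be maintained in $O(\mu)$ bits. For $\varepsilon,\delta\in(0,1)$, there is an algorithm using $O(3^k\varepsilon^{-2}\log(1/\delta)\,\mu)$ bits whose output lies in $[(1-\varepsilon)\|v\|^2,(1+\varepsilon)\|v\|^2]$ with probability at least $1-\delta$.

As usual, logarithms in space bounds are taken to be at least 1. The substance of the theorem is the variance bound.

### Previous proofs

The case $k=1$ is due to Alon, Matias and Szegedy [2]. Indyk and McGregor [3] treated $k=2$, with a constant later corrected in [1]. Bonami's inequality for general polynomials of degree $k$ [4] gives $9^k$ in place of $3^k$. The main routes to $3^k$ are the following.

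**Expansion.** The proof in [1] sorts pairs of indices by the coordinates in which they differ, groups them into equivalence classes, and applies Cauchy–Schwarz repeatedly.

**Slicing.** The shortest proof I know in the literature is the induction behind the tensor Khintchine inequality of Ahle and Knudsen [5, Lemma 2], who note that it implies (a). See also [6] and, recently, [7, §2.2]. Cut $v$ into slices $v^{(1)},\dots,v^{(n)}$ along the last coordinate, and let $Z_c$ be the unsquared sketch of $v^{(c)}$. Then

$$
\mathbb E Y^2\le3\,\mathbb E\Big(\sum_c Z_c^2\Big)^2
\le3\Big(\sum_c\sqrt{\mathbb E Z_c^4}\Big)^2
\le3^k\Big(\sum_c\|v^{(c)}\|^2\Big)^2 .
$$

The three steps are the fourth-moment calculation for one hash function, Minkowski's inequality, and the induction hypothesis for each slice.

**Quadratic forms.** Meyer and Avron [8] tensorize a variance bound for arbitrary positive semidefinite quadratic forms. They obtain the sharp factor $(3-2/n)^k$. A related argument for Gaussian vectors tracks the Frobenius norms of partial contractions of $v$ [9, §3.1].

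### What is new

The contribution is the proof in Section 2, which to my knowledge has not appeared before. Like the proofs above, it needs a fourth-moment calculation for one hash function. After that scalar calculation, **the passage from one hash function to $k$ uses only conditioning**.

It needs no slices or partial contractions of $v$, no accounting of their norms, no Minkowski or Cauchy–Schwarz inequality for random variables, and no matrix inequality. The only property of $F$ used to show $\mathbb E Y^2\le3^k(\mathbb EY)^2$ is that it is linear in each argument.

The ingredients are classical. The lemma below is essentially the inner-product estimate of Alon, Gibbons, Matias and Szegedy [10], and we prove it in full. Replacing variables one at a time is the hybrid method, familiar from Lindeberg's argument and the Efron–Stein inequality. Bounding $\mathbb E[f^2g^2]$ rather than $\mathbb E f^4$ is also the device in the inductive proof of hypercontractivity by Barak et al. [11]. The point here is to resample only one of the two factors of $Y^2$.

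## 2. The proof

**Lemma.** If $h,h'$ are independent hash functions and $a,b\in\mathbb R^n$, then

$$
\mathbb E\big[\langle a,h\rangle^2\langle b,h\rangle^2\big]\le 3\,\mathbb E\big[\langle a,h\rangle^2\langle b,h'\rangle^2\big].
$$

*Proof.* The right side is $3\|a\|^2\|b\|^2$. On the left, a product of four values of $h$ has mean 1 if its arguments pair up, and mean 0 otherwise. So the left side equals

$$
\|a\|^2\|b\|^2+\sum_{s\ne t}2\,a_sa_tb_sb_t. \tag{1}
$$

Since $2a_sa_tb_sb_t\le a_s^2b_t^2+a_t^2b_s^2$, the sum is at most $2\|a\|^2\|b\|^2$. ∎

**Proof of (a).** The product $\prod_i\mathbb E[h_i(p_i)h_i(q_i)]$ is 1 if $p=q$ and 0 otherwise, so $\mathbb EY=\|v\|^2$.

Take fresh independent copies $h_1',\dots,h_k'$ of the hash functions, and let

$$
Y_j=F(h_1',\dots,h_j',h_{j+1},\dots,h_k)^2\qquad(0\le j\le k).
$$

Thus $Y_0=Y$, and $Y_k$ is an independent copy of $Y$.

Fix $j\ge1$ and condition on all the functions except $h_j$ and $h_j'$. Since $F$ is linear in its $j$th argument, there are then fixed vectors $a,b$ with

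$$
Y=\langle a,h_j\rangle^2,\qquad Y_{j-1}=\langle b,h_j\rangle^2,\qquad Y_j=\langle b,h_j'\rangle^2 .
$$

Applying the lemma and averaging gives $\mathbb E[YY_{j-1}]\le3\,\mathbb E[YY_j]$. Hence

$$
\mathbb EY^2=\mathbb E[YY_0]\le3\,\mathbb E[YY_1]\le\dots\le3^k\,\mathbb E[YY_k]=3^k(\mathbb EY)^2. \tag{2}
$$

Subtract $(\mathbb EY)^2$. ∎

**Proof of (b).** This is the usual median of means [2]. If $v=0$ then $Y=0$, so assume $v\neq0$. By (a) and Chebyshev's inequality, the average of $\lceil4\cdot3^k\varepsilon^{-2}\rceil$ independent instances of $Y$ misses the required interval with probability at most $1/4$.

Output the median of $N$ independent such averages, where $N$ is the least odd integer with $N\ge8\ln(1/\delta)$. The median misses only if more than half of the averages miss. By Hoeffding's inequality, this has probability at most $e^{-N/8}\le\delta$. The algorithm maintains $O(3^k\varepsilon^{-2}\log(1/\delta))$ instances of $Y$. ∎

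This completes the proof of the theorem.

## 3. Consequences of the same argument

### The sharp constant

Put $c_s=a_sb_s$ in (1). Two applications of Cauchy–Schwarz in $\mathbb R^n$ give

$$
\sum_{s\ne t}c_sc_t=\Big(\sum_sc_s\Big)^2-\sum_sc_s^2
\le\Big(1-\frac1n\Big)\langle a,b\rangle^2
\le\Big(1-\frac1n\Big)\|a\|^2\|b\|^2 .
$$

So the lemma holds with $3-2/n$ in place of 3, and (2) becomes

$$
\mathbb EY^2\le(3-2/n)^k\|v\|^4 .
$$

If all entries of $v$ are equal, then $a$ and $b$ are constant vectors at every step, and equality holds throughout. This recovers the sharp factor of [8].

### Sketches that share hash functions

The last $t$ steps of (2) say that $\mathbb E[YY_{k-t}]\le3^t\|v\|^4$. The order of the coordinates plays no role. Suppose, then, that two instances $Y,Y'$ use the same hash function in $t$ coordinates, and that their hash functions are otherwise independent. We get

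$$
\operatorname{Cov}(Y,Y')\le(3^t-1)\|v\|^4. \tag{3}
$$

### Measuring independence in a stream

In the application in [1], the stream is $z_1,\dots,z_m\in[n]^k$. The vector $v$ is its empirical distribution minus the product of its $k$ empirical marginals.

**Corollary** (stated in [1]). In one pass, one can approximate $\|v\|^2$, and hence $\|v\|$, within a factor $1\pm\varepsilon$ with probability at least $1-\delta$, using $O\big(3^k\varepsilon^{-2}\log(1/\delta)(\log m+\log n)\big)$ bits.

For this $v$,

$$
F(h_1,\dots,h_k)=\frac Tm-\prod_{i=1}^k\frac{T_i}m,
\qquad T=\sum_{\ell=1}^m\prod_{i=1}^kh_i(z_{\ell,i}),
\qquad T_i=\sum_{\ell=1}^m h_i(z_{\ell,i}).
$$

Each counter takes $O(\log m)$ bits, and a hash function can be stored and evaluated in $O(\log n)$ bits [2]. One instance uses $k+1$ counters and $k$ hash functions. A direct application of (b) therefore gives the stated bound with an extra factor of $k$. Inequality (3) removes this factor, so the corollary holds with an absolute implied constant.

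*Proof.* Let $r=\lceil3^{k/2}\rceil$, so that $r\ge k$. Draw independent hash functions $g_{i,c}$ for $i\in[k]$ and $c\in[(k+1)r]$. For each $(\alpha,\beta)\in[r]^2$, form the instance of $Y$ with $h_i=g_{i,\alpha+\beta i}$. Let $W$ be the average of these $r^2$ instances, so that $\mathbb EW=\|v\|^2$.

Distinct lines $i\mapsto\alpha+\beta i$ meet at most once, so two instances share at most one hash function. Each function is used by at most $r$ instances, so each instance shares a function with at most $k(r-1)$ others. It is independent of each remaining instance. By (a) and (3),

$$
\operatorname{Var}W\le\frac{3^k-1+2k(r-1)}{r^2}\,\|v\|^4\le3\|v\|^4 .
$$

To maintain $W$, store $r^2$ counters $T$, together with $k(k+1)r$ hash functions and one marginal counter for each. Both counts are $O(3^k)$, so this takes $O(3^k(\log m+\log n))$ bits.

Now take the median of $N$ averages as in the proof of (b), with $\lceil12\varepsilon^{-2}\rceil$ independent copies of $W$ in each average. At the end of the stream, every instance lies in $[0,4]$ and is an integer multiple of $m^{-2k}$. The instances can therefore be evaluated and summed exactly, one at a time, within the same space bound. ∎

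The corollary concerns the product sketch of [1]. Recursive tensor sketches, which are a different construction, avoid exponential dependence on $k$ in the sketch dimension [6].
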